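\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Spiridonov's $C_n$ integral without determinants]
{Spiridonov's $C_n$ elliptic beta integral\\ without determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short self-contained proof is given for the $C_n$ integration
formula obtained by Spiridonov in the paper ``Theta hypergeometric
integrals''. The known derivation rests on two separate theorems,
the elliptic beta integral and Warnaar's elliptic determinant.
Neither of them is used here. One parameter is shifted by the base of
the theta functions that couple the integration variables. As a result,
one difference equation and one residue settle all dimensions,
including the elliptic beta integral itself.
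\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Integrals that evaluate to products of gamma functions underlie much
of the theory of special functions. The oldest of them is the Euler
beta integral, and its $q$-analogs include the Askey-Wilson integral
\cite{aar}. The elliptic member of this family was found by Spiridonov
\cite{spi:beta}. Two extensions of it to the root system $C_n$, said to
be of types I and II, were proposed by van Diejen and Spiridonov
\cite{ds:mm,ds:selberg}. A third one was constructed in
\cite{spi:theta}, and it was the earliest to be proved completely (the
$A_n$ formulas of that paper depended on conjectures, which were
settled later by Rains \cite{rai}). The subject of the present paper is
this type III integral. We show that an argument of the size needed for
the one variable case yields it in every dimension.

Let $|p|,|q|<1$ and $(z;p)_\infty=\prod_{k\geq0}(1-zp^k)$. The theta
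function and the elliptic gamma function \cite{rui} are the products
$$
\theta(z;p)=(z;p)_\infty(p/z;p)_\infty,\qquad
\Gamma(z)=\prod_{j,k=0}^\infty\frac{1-z^{-1}p^{j+1}q^{k+1}}{1-zp^jq^k}.
$$
Several arguments, or a double sign, stand for a product. For example,
$\theta(a,b;p)=\theta(a;p)\theta(b;p)$ and
$\Gamma(az^{\pm1})=\Gamma(az)\Gamma(a/z)$. Put
$$
\Lambda=\{p^jq^k:\ j,k=0,1,2,\ldots\}.
$$
For $pq\neq0$, the zeros of $\theta(z;p)$ are simple and form the set
$p^\Z$. The function $\Gamma(z)$ has its poles in $\Lambda^{-1}$ and
its zeros in $pq\Lambda$. We need only the following relations, which
are read off from the products:
\begin{gather}
\theta(pz;p)=\theta(z^{-1};p)=-z^{-1}\theta(z;p),
\label{theta}\\
\Gamma(qz)=\theta(z;p)\Gamma(z),\qquad
\Gamma(pz)=\theta(z;q)\Gamma(z),\qquad
\Gamma(z)\Gamma(pq/z)=1,
\label{gamma}\\
\frac{1}{\Gamma(z^{\pm2})}=\theta(z^2;q)\,\theta(z^{-2};p),\qquad
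\lim_{z\to1}(1-z)\Gamma(z)=\frac{1}{(p;p)_\infty(q;q)_\infty}.
\label{gamma2}
\end{gather}
By the Liouville theorem we mean the fact that a function holomorphic
on $\C^*=\C\setminus\{0\}$ and invariant under $z\to pz$ (or under
$z\to qz$) is constant.

The result to be proved is Theorem 3 of \cite{spi:theta}. In it, $\T$
is the unit circle traversed counterclockwise.

\begin{theorem}\label{main}
Let $n\geq1$ and $A=tt_1t_2t_3q^{n-1}$. Assume that
$|t_1|,|t_2|,|t_3|<1$, that $|t|<|x_i|<1$ for $i=1,\ldots,n$, and that
$|pq|<|A|$. Then
\begin{align}
&\frac{1}{(2\pi\mathrm{i})^n}\int_{\T^n}
\prod_{1\leq i<j\leq n}z_j\theta(z_iz_j^{-1},z_i^{-1}z_j^{-1};p)
\nonumber\\
&\qquad\qquad\times\prod_{i=1}^n
\frac{\Gamma(x_iz_i^{\pm1},tx_i^{-1}z_i^{\pm1},t_1z_i^{\pm1},
t_2z_i^{\pm1},t_3z_i^{\pm1})}{\Gamma(z_i^{\pm2},Az_i^{\pm1})}
\frac{dz_i}{z_i}
\nonumber\\
&\quad=\frac{2^n\,\Gamma(t)^n}{(p;p)_\infty^n(q;q)_\infty^n}
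\prod_{1\leq i<j\leq n}x_j\theta(x_ix_j^{-1},tx_i^{-1}x_j^{-1};p)
\nonumber\\
&\qquad\qquad\times\prod_{i=1}^n\left(
\frac{\prod_{1\leq k<l\leq3}\Gamma(t_kt_lq^{i-1})}{\Gamma(A/x_i,Ax_i/t)}
\prod_{k=1}^3\frac{\Gamma(x_it_k,tt_k/x_i)}{\Gamma(Aq^{1-i}/t_k)}\right).
\label{c3}
\end{align}
\end{theorem}

For $n=1$ this is the general elliptic beta integral
\cite[Theorem 1]{spi:theta}, with the five parameters
$x_1,t/x_1,t_1,t_2,t_3$. Later proofs of that case can be found in
\cite{spi:short,rai,rs,in}; see also \cite[Section 2.11]{ros}.
For general $n$, formula (\ref{c3}) was deduced in \cite{spi:theta} by
forming an $n\times n$ determinant of elliptic beta integrals and
applying Warnaar's determinant evaluation \cite{war} twice. We know of
no other derivation, and the later accounts \cite{rs,rw} also describe
the formula through determinants.

Our proof exploits the fact that (\ref{c3}) is not symmetric in the two
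bases. The variable $z_n$ is tied to the other variables only by theta
functions with base $p$. The shift $z_n\to qz_n$ changes these factors
in an essential way, but the shift $z_n\to pz_n$ merely multiplies them
by a monomial in $z_n$. Hence a $p$-difference equation in $x_n$ is no
harder to derive for arbitrary $n$ than for $n=1$. This equation
determines the dependence of the integral on $x_n$. The remaining
factor is given by one residue, which is the same integral in dimension
$n-1$. The induction starts from the empty integral.

\section{A symmetric form of the integration formula}

The hypotheses of Theorem \ref{main} define an open set of points
$(p,q,t,t_1,t_2,t_3,\mathbf{x})$. Both sides of (\ref{c3}) are
continuous on it. Indeed, $1/\Gamma(z_i^{\pm2})$ is given by
(\ref{gamma2}), the gamma functions in the numerators have arguments
$w$ with $0<|w|<1$, and the remaining ones in the denominators have
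arguments with $|w|>|pq|$. We call a point {\em generic} if its
coordinates are nonzero and no nontrivial Laurent monomial in them
equals $1$. This condition removes countably many hypersurfaces, so
generic points are dense. It is therefore enough to treat them, and all
parameters are assumed to be generic from now on.

Put $t_4=pq/A$. Then $|t_4|<1$ and
\begin{equation}\label{bal}
tt_1t_2t_3t_4=pq^{2-n}.
\end{equation}
Genericity means equally well that $p,q,t_1,\ldots,t_4,x_1,\ldots,x_n$
satisfy no monomial relation. We introduce the constant
$\kappa=(p;p)_\infty(q;q)_\infty/(4\pi\mathrm{i})$ and the functions
\begin{gather*}
W(z;x,y)=\frac{\Gamma(xz^{\pm1},yz^{\pm1})}{\Gamma(z^{\pm2})}
\prod_{k=1}^4\Gamma(t_kz^{\pm1}),\qquad
N(x)=\Gamma(t)\prod_{k=1}^4\Gamma(xt_k,tt_k/x),\\
e(z,w)=z^{-1}\theta(zw^{\pm1};p),\qquad
v_j(x)=\prod_{i=1}^{j-1}x\,\theta(x_ix^{-1},tx_i^{-1}x^{-1};p),\\
c_n(t_1,t_2,t_3,t_4)=\prod_{m=0}^{n-1}\ \prod_{1\leq k<l\leq4}
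\Gamma(q^mt_kt_l).
\end{gather*}
It follows from (\ref{theta}) that
\begin{equation}\label{e}
e(z^{-1},w)=e(z,w)=-e(w,z),\qquad e(pz,w)=(pz^2)^{-1}e(z,w).
\end{equation}
The cross factors of the integrand in (\ref{c3}) are
$e(z_j^{-1},z_i)=e(z_j,z_i)$. The last relation in (\ref{gamma}) moves
all gamma functions containing $A$ to the numerators, and (\ref{c3})
becomes
\begin{multline}\label{sym}
\kappa^n\int_{\T^n}\prod_{1\leq i<j\leq n}e(z_j,z_i)
\prod_{i=1}^nW(z_i;x_i,t/x_i)\frac{dz_i}{z_i}\\
=c_n(t_1,t_2,t_3,t_4)\prod_{j=1}^nv_j(x_j)N(x_j).
\end{multline}

\section{An integral transform of theta functions}

We start with the contours. Let $P$ and $Q$ be disjoint subsets of
$\C^*$ formed by sequences tending to $0$ and to $\infty$,
respectively. A cycle $C$ {\em separates} $P$ from $Q$ if its winding
number is $1$ at the points of $P\cup\{0\}$ and $0$ at the points of
$Q$. For instance, one can take a small circle around $0$ together
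with small circles around the finitely many points of $P$ outside it.
If $f$ is holomorphic on $\C^*\setminus(P\cup Q)$, then by the Cauchy
theorem $\int_Cf(z)\,dz/z$ is the same for all such cycles. If a map
$z\to c/z$ exchanges $P$ and $Q$, then the image of $C$ with the
opposite orientation is again separating, whence
\begin{equation}\label{flip}
\int_Cf(c/z)\frac{dz}{z}=\int_Cf(z)\frac{dz}{z}.
\end{equation}

Let $g$ be any holomorphic function on $\C^*$ such that
\begin{equation}\label{g}
g(z^{-1})=g(z),\qquad g(pz)=(pz^2)^{1-n}g(z).
\end{equation}
The poles of $W(z;x,y)$ lie in $P\cup P^{-1}$, where
$P=\{x,y,t_1,t_2,t_3,t_4\}\Lambda$. Whenever $P$ and $P^{-1}$ are
disjoint, we choose a cycle $C$ separating them and set
$$
J(x,y)=\kappa\int_Cg(z)W(z;x,y)\frac{dz}{z}.
$$
This function is symmetric in $x$ and $y$. It is also holomorphic,
because $C$ can be kept fixed under small changes of $x$ and $y$.

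\begin{theorem}\label{one}
The function $K(x)=J(x,t/x)/N(x)$ extends holomorphically to $\C^*$.
It satisfies
\begin{equation}\label{K}
K(t/x)=K(x),\qquad K(px)=\left(\frac{t}{px^2}\right)^{n-1}K(x),
\end{equation}
and
\begin{equation}\label{value}
K(t_1^{-1})=g(t_1)\prod_{k=2}^4\frac{\Gamma(t_1t_k)}{\Gamma(tt_1t_k)}.
\end{equation}
\end{theorem}

\begin{proof}
{\em The difference equation.} The first relation in (\ref{K}) is
clear. For the second, put $a=x$ and $b=t/(px)$, so that
$abt_1t_2t_3t_4=q^{2-n}$. By genericity, $ab\notin p^\Z q^\Z$. Leaving
out countably many $x$, we assume that $a^2,b^2,a/b,at_k,bt_k$ do not
belong to $p^\Z q^\Z$ either. Consider the function
$$
H(z)=\frac{\theta(az,bz,t_1z,t_2z,t_3z,t_4z;q)}{z^n\,\theta(z^2;q)}.
$$
We claim that
\begin{equation}\label{interp}
H(z)+H(z^{-1})=H(a)\frac{\theta(bz^{\pm1};q)}{\theta(ba^{\pm1};q)}
+H(b)\frac{\theta(az^{\pm1};q)}{\theta(ab^{\pm1};q)}.
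\end{equation}
Each of the four terms is multiplied by $(qz^2)^{-1}$ under $z\to qz$.
The two sides agree at $z=a^{\pm1}$ and $z=b$, since
$H(a^{-1})=H(b^{-1})=0$. Therefore their difference, divided by
$\theta(az^{\pm1};q)$, is invariant under $z\to qz$ and $z\to z^{-1}$,
and its only possible poles are simple ones at the points $z_0$ with
$z_0^2\in q^\Z$. Invariance under $z\to z_0^2/z$ excludes a simple pole
at $z_0$. So this quotient is a constant, and it vanishes at $z=b$.
This proves (\ref{interp}).

Let $U=\{a,b,t_1,t_2,t_3,t_4\}$, and let $C$ separate $P=U\Lambda$ from
$P^{-1}$. By (\ref{gamma}) and (\ref{gamma2}),
$$
f(z):=g(z)W(z;a,b)H(z)
=z^{-n}\,\theta(z^{-2};p)\,g(z)\prod_{u\in U}\Gamma(puz,u/z).
$$
Under $z\to1/(pz)$ the first three factors on the right are multiplied
by $(pz^2)^n$, $-(pz^2)^{-1}$, and $(pz^2)^{1-n}$, and the product over
$U$ is unchanged. Thus $f$ changes sign. Its poles lie in the sets $P$
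and $(pP)^{-1}\subset P^{-1}$, which are exchanged by this map and
separated by $C$. Hence (\ref{flip}) with $c=1/p$ shows that
$\int_Cf(z)\,dz/z=0$. Then (\ref{flip}) with $c=1$ and $Q=P^{-1}$ gives
$\int_Cf(z^{-1})\,dz/z=0$.

Now multiply (\ref{interp}) by $\kappa g(z)W(z;a,b)$ and integrate over
$C$ against $dz/z$. The left-hand side contributes zero. On the right,
the factors $\theta(bz^{\pm1};q)$ and $\theta(az^{\pm1};q)$ turn
$W(z;a,b)$ into $W(z;a,pb)$ and $W(z;pa,b)$, so that
$$
\frac{\prod_{k=1}^4\theta(at_k;q)}{a^n\theta(b/a;q)}\,J(a,pb)
+\frac{\prod_{k=1}^4\theta(bt_k;q)}{b^n\theta(a/b;q)}\,J(pa,b)=0.
$$
We have $a\theta(b/a;q)=-b\theta(a/b;q)$ and
$N(px)/N(x)=\prod_{k=1}^4\theta(at_k;q)/\theta(bt_k;q)$. The last
equation therefore reads $K(px)=(b/a)^{n-1}K(x)$, as required.

\smallskip
{\em Absence of singularities.} Put $y=t/x$. The integral $J(x,y)$ is
defined unless one of $x^2,y^2,xt_k,yt_k$ lies in $\Lambda^{-1}$, and
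$N(x)$ vanishes only if $xt_k$ or $yt_k$ lies in $pq\Lambda$. Hence $K$
is holomorphic outside the two discrete sets
$$
E_\infty=\Bigl\{\pm\lambda^{-1/2},\ \frac{1}{\lambda t_k},\
\frac{tt_k}{pq\lambda}\Bigr\},\qquad
E_0=\Bigl\{\pm t\lambda^{1/2},\ \frac{pq\lambda}{t_k},\
tt_k\lambda\Bigr\},
$$
where $\lambda\in\Lambda$ and $1\leq k\leq4$. By genericity, no orbit
$p^\Z x$ meets both sets. Indeed, after $t$ is eliminated by
(\ref{bal}), the listed points have total degrees $0,-1,-3$ and
$-4,-1,-3$ in $t_1,\ldots,t_4$, and when the degrees coincide the point
of $E_0$ contains a higher power of $q$. Also, no orbit lies within one
of the sets, since $E_0$ and $E_\infty^{-1}$ are bounded. So every
orbit has a point at which $K$ is holomorphic, and the difference
equation shows that all singularities of $K$ in $\C^*$ are removable.
By continuity, (\ref{K}) holds everywhere.

\smallskip
{\em The special value.} Let $x\to t_1^{-1}$, so that $y\to tt_1$, and
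take $P=\{x,y,t_1,\ldots,t_4\}\Lambda$. By genericity, the only
collisions between $P$ and $P^{-1}$ in this limit are those of $t_1$
with $x^{-1}$ and of $x$ with $t_1^{-1}$. We move $C$ across the simple
poles $z=t_1$ and $z=t_1^{-1}$. The new cycle does not separate the
colliding points, so it can be chosen independent of $x$ near
$t_1^{-1}$, and the integral over it stays bounded. The two poles
contribute equally by the symmetry $z\to z^{-1}$. Using (\ref{gamma2}),
we get
$$
J(x,y)=g(t_1)\frac{\Gamma(xt_1^{\pm1},yt_1^{\pm1})}{\Gamma(t_1^{-2})}
\prod_{k=2}^4\Gamma(t_kt_1^{\pm1})+O(1).
$$
The function $N(x)$ tends to infinity because of its factor
$\Gamma(xt_1)$. Therefore,
$$
K(x)=g(t_1)\frac{\Gamma(x/t_1,y/t_1)}{\Gamma(t_1^{-2},t)}
\prod_{k=2}^4\frac{\Gamma(t_k/t_1,t_1t_k)}{\Gamma(xt_k,yt_k)}+o(1),
$$
and the limit is (\ref{value}).
\end{proof}

For $n=1$ and $g=1$, identity (\ref{interp}) and the sign change of $f$
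are the simplest case of an argument of Rains and Spiridonov
\cite[Section 4]{rs}, which is related to the difference operators of
\cite{rai}. The resulting equation is the one used in \cite{spi:short}.
Ito and Noumi \cite{in} evaluated the type II integral by combining
periodicity in a single base with holomorphy in the parameters.
Normalization by colliding poles goes back to the residue calculus of
\cite{ds:mm}, and it serves to lower the dimension in \cite{rai,rs,in}.
Transforms of this kind are known to act on spaces of theta functions
\cite[Section 7]{rai}. There the beta integrals are established first,
whereas here they come out as a consequence.

\section{Proof of the $C_n$ integration formula}

\begin{proof}[Proof of Theorem \ref{main}]
We prove (\ref{sym}) by induction. For $n=0$ both sides are equal to
$1$. Let $n\geq1$, and integrate over all variables except $z_n=z$:
$$
g(z)=\kappa^{n-1}\int_{\T^{n-1}}\prod_{1\leq i<j\leq n-1}e(z_j,z_i)
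\prod_{i=1}^{n-1}e(z,z_i)W(z_i;x_i,t/x_i)\frac{dz_i}{z_i}.
$$
This function is holomorphic on $\C^*$ and satisfies (\ref{g}) by
(\ref{e}), so Theorem \ref{one} applies to it. For $|t|<|x|<1$ we may
take $C=\T$ in $J(x,t/x)$. Thus the left-hand side of (\ref{sym}) is
$N(x_n)K(x_n)$.

If $x_n$ is replaced by $x_i$ with $i<n$, the integrand of (\ref{sym})
changes sign under the exchange of $z_i$ and $z_n$. Hence $K(x_i)=0$.
By (\ref{K}), $K$ then vanishes on the orbits $p^\Z x_i$ and
$p^\Z t/x_i$ for all $i<n$. These points are exactly the zeros of
$v_n$, which are simple by genericity. Moreover, (\ref{theta}) gives
$v_n(px)=(t/(px^2))^{n-1}v_n(x)$. By the Liouville theorem, $K/v_n$ is
constant. Evaluating it at $t_1^{-1}$ by (\ref{value}), we find
\begin{equation}\label{step}
K(x_n)=v_n(x_n)\,\frac{g(t_1)}{v_n(t_1^{-1})}
\prod_{k=2}^4\frac{\Gamma(t_1t_k)}{\Gamma(tt_1t_k)}.
\end{equation}

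By (\ref{gamma}), the substitution $t_1\to qt_1$ multiplies
$W(z_i;x_i,t/x_i)$ by $t_1e(t_1,z_i)$, and it multiplies
$\prod_{j<n}N(x_j)$ by $t_1^{n-1}v_n(t_1^{-1})$. Therefore
$t_1^{n-1}g(t_1)$ is the left-hand side of (\ref{sym}) in dimension
$n-1$ with the parameters $qt_1,t_2,t_3,t_4$. These parameters are
generic, lie in the unit disk, and satisfy (\ref{bal}) with $n-1$ in
place of $n$. The induction hypothesis yields
$$
\frac{g(t_1)}{v_n(t_1^{-1})}
=c_{n-1}(qt_1,t_2,t_3,t_4)\prod_{j=1}^{n-1}v_j(x_j)N(x_j).
$$
Finally, (\ref{bal}) and the last relation in (\ref{gamma}) give
$$
\prod_{k=2}^4\frac{\Gamma(t_1t_k)}{\Gamma(tt_1t_k)}
=\prod_{k=2}^4\Gamma(t_1t_k)\prod_{2\leq k<l\leq4}\Gamma(q^{n-1}t_kt_l)
=\frac{c_n(t_1,t_2,t_3,t_4)}{c_{n-1}(qt_1,t_2,t_3,t_4)}.
$$
Inserting the last two formulas in (\ref{step}) and multiplying by
$N(x_n)$, we obtain (\ref{sym}).
\end{proof}

Let us compare this with the earlier route to Theorem \ref{main}, which
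consists of three separate arguments. The first is a proof of the
elliptic beta integral. In the short version \cite{spi:short} it takes
a theta function identity, a difference equation, a density argument or
an expansion in $p$, and a residue. The second is the proof of the
elliptic determinant evaluation \cite{war}. The third is the
computation in \cite{spi:theta}, where two determinants are brought to
Warnaar's form and the resulting elliptic shifted factorials are
recombined with the gamma functions.

The proof of Theorem \ref{one} is the counterpart of the first argument
alone, and no step of it would disappear if we put $n=1$ and $g=1$. The
function $g$ costs only one monomial in the sign computation for $f$
and the factor $g(t_1)$ in the residue. The second and third arguments
are replaced by the induction above. All that it keeps from them is the
classical device of finding the zeros of an alternating function, which
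is also used in \cite{war}. No basis of theta functions is chosen, no
determinant is evaluated, and no shifted factorials appear.

\end{document}
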